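\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{On the modular commutator of approximate quantum Markov chains}
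\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modular commutator $J=i\tr\rho_{ABC}[\log\rho_{AB},\log\rho_{BC}]$ was introduced by Kim, Shi, Kato and Albert (Phys.\ Rev.\ Lett.\ 2022) to extract the chiral central charge from a single wave function. One of its basic properties is that it vanishes whenever the conditional mutual information $I=I(A:C|B)$ does. It has been open how large $J$ can be for a given value of $I$. Existing estimates give $\sqrt I$ times logarithmic factors.

In this work, we determine the answer up to an absolute constant. If $d$ is the smaller of the dimensions of $A$ and $C$, then $|J|=O(I\log(d/I))$, regardless of the other two dimensions. Explicit states attain this order for every $d$ and throughout the range of $I$. In particular, $I$ can tend to zero while $J$ diverges. We also show that the modular commutator can be superextensive: it reaches order $N\log N$ on $N$ qubits.
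\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A quantum state $\rho$ assigns to each subsystem $X$ a modular Hamiltonian $K_X=-\log\rho_X$, whose expectation is the entropy $S(X)$. For a tripartite state, strong subadditivity~\cite{LR} says that the conditional mutual information
\[
 I=I(A:C|B)=\tr\rho\,(K_{AB}+K_{BC}-K_B-K_{ABC})
\]
is non-negative. States with $I=0$ are called quantum Markov chains.

The operators $K_{AB}$ and $K_{BC}$ overlap on $B$ and need not commute. Kim, Shi, Kato and Albert~\cite{KSKAa,KSKAb} defined the \emph{modular commutator}
\[
 J=J(A,B,C)=i\tr\rho\,[K_{AB},K_{BC}].
\]
Unlike entropies, it changes sign under complex conjugation of the state. They argued that for three sectors of a disk in a gapped two-dimensional ground state it equals $\pi c_-/3$, where $c_-$ is the chiral central charge. It is also the rate at which $S(AB)$ changes under the flow generated by $K_{BC}$, and it has been studied in conformal field theory and holography~\cite{ZSSLK}.

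The two quantities are linked by the implication
\begin{equation}\label{eq:exact}
 I(A:C|B)=0\quad\Longrightarrow\quad J(A,B,C)=0,
\end{equation}
proved in~\cite[Sec.~II]{KSKAb} from Petz's characterization of Markov chains~\cite{Petz}. Many-body states are usually Markovian only approximately, so one wants a quantitative form of~\eqref{eq:exact}. Comparison with a nearby exact Markov chain is of limited use, because states with small $I$ can be far from all Markov chains~\cite{CSW}.

Recently, Yang~\cite{Yang} proved an approximate version of Petz's identity. It bounds the Hilbert--Schmidt norm of
\begin{equation}\label{eq:defect}
 R(\rho)=(K_{AB}+K_{BC}-K_B-K_{ABC})\rho^{1/2}
\end{equation}
by $\sqrt I$ times factors that are logarithmic in $1/I$ and in the dimensions of $AB$ and $BC$. The Cauchy--Schwarz inequality then bounds $|J|$ by an expression of the same form. On the other hand, $I$ and $J$ are both additive under tensor products, which makes a linear inequality $|J|\le cI$ a natural guess. We show that neither describes the worst case.

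\subsection{Results}

Throughout, logarithms are natural, all systems are finite-dimensional, and $d_X$ is the dimension of $X$.

\paragraph{A nearly linear bound.}
The square root can be removed, and only one of the three dimensions matters.

\begin{theorem*}[Theorem~\ref{thm:upper}]
Every state $\rho_{ABC}$ with $\min(d_A,d_C)\le d$ satisfies
\[
 |J|\le 4I\Bigl(10+\log\frac dI\Bigr).
\]
\end{theorem*}

The norm of $R(\rho)$ can really be of order $\sqrt I$, so the proof has to exploit a cancellation. We write $R(\rho)$ as an integral of differences of resolvents and show that $J$ is exactly a \emph{quadratic} form in the integrand. This form is the sum of a Hilbert transform, which contributes at most $2\pi I$, and a bounded kernel, which accounts for the logarithm. As a consequence, approximate Markov chains remain approximately Markovian under modular flow (Corollary~\ref{cor:flow}).

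\paragraph{The bound is optimal in both parameters.}
Let $\Phi(d,t)$ be the supremum of $|J|$ over all states with $\min(d_A,d_C)\le d$ and $I\le t$. Such states always have $I\le2\log d$, so the following covers the whole range.

\begin{theorem*}[Theorem~\ref{thm:sharp}]
For every integer $d\ge2$ and every $0<t\le2\log d$,
\[
 \frac1{22}\,t\Bigl(1+\log\frac dt\Bigr)\le\Phi(d,t)\le40\,t\Bigl(1+\log\frac dt\Bigr).
\]
\end{theorem*}

The lower bound comes from a family of states for which $I$ and $J$ have closed forms. The same family shows that $|J|\le cI$ fails for every constant $c$ even in fixed dimensions, and that no function of $I$ alone bounds $|J|$ (Corollary~\ref{cor:nobound}).

\paragraph{Superextensive modular commutators.}
Taking $t=2\log d$ shows that the largest modular commutator compatible with $d_A=d$ has order $\log^2d$. The states that attain it have a very large system $B$. One might therefore still expect $J$, like an entropy, to be at most proportional to the total number of qubits. This is false as well.

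\begin{theorem*}[Theorem~\ref{thm:super}]
There are tripartite states on a total of $N$ qubits with $|J|=\Omega(N\log N)$.
\end{theorem*}

For this last question our bounds do not match: the upper bound that we obtain on $N$ qubits is $O(N^2)$.

\subsection{Related work}

The closest earlier work is~\cite{Yang}, where the estimate for~\eqref{eq:defect} is used to control how $J$ changes when the three regions are deformed. Our proof also gives an estimate for~\eqref{eq:defect}, involving only $\min(d_A,d_C)$. The nearly linear bound concerns $J$ itself, and we do not claim it for such deformations.

The relative modular operators and the isometry of Section~\ref{sec:relative} come from Petz's proof of the monotonicity of relative entropy~\cite{Petz}. The resolvent differences $w_t$, and their control by the loss of relative entropy, were used by Carlen and Vershynina~\cite{CV} to prove stability of data processing. The new step in the upper bound is the two-parameter identity of Lemma~\ref{lem:kernel}.

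The linear maps in Section~\ref{sec:super} are modelled on conditional disclosure of secrets~\cite{GIKM}. Applebaum and Arkis~\cite{AA} showed that such protocols need only constant overhead when the secret is very long, and our superextensive states rely on an instance of this phenomenon. We construct the instance directly.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and expresses $I$ and $J$ through relative modular operators. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:lower} gives the two constructions and is otherwise independent of Section~\ref{sec:upper}. Appendix~\ref{app:cont} contains a continuity argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modular Hamiltonians and the modular commutator}

Inner products are antilinear in the first argument. We take $K_X=-\log\rho_X$ on the support of $\rho_X$ and $K_X=0$ on its kernel, and we suppress tensor factors of the identity. Let $\psi$ be a unit vector on $ABCD$ that purifies $\rho$.

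\begin{definition}[\cite{KSKAb}]
The modular commutator of $\rho$ is
\begin{equation}\label{eq:J}
 J(A,B,C)=i\ip{\psi}{[K_{AB},K_{BC}]\psi}=-2\im\ip{K_{AB}\psi}{K_{BC}\psi}.
\end{equation}
\end{definition}

Exchanging $A$ and $C$ changes the sign of $J$ and preserves $I$. We use the standard bound $0\le I\le2\log\min(d_A,d_C)$, together with the following facts.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item $K_{BC}\psi=K_{AD}\psi$.
\item If $X\subseteq Y$, then $\ip{K_X\psi}{K_Y\psi}$ is real.
\item If $K_{AB}\psi=\kappa_1\psi+\eta_1$ and $K_{BC}\psi=\kappa_2\psi+\eta_2$ with $\kappa_1,\kappa_2\in\R$, then $J=-2\im\ip{\eta_1}{\eta_2}$.
\item In fixed dimensions, $I$, $J$ and $R(\rho)$ are continuous functions of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Schmidt decomposition across $BC|AD$. The inner product in (ii) is the trace of the product of the two Hermitian operators $K_X$ and $K_Y\rho_Y$. In (iii), the numbers $\ip{\psi}{\eta_j}$ are real because modular Hamiltonians are Hermitian. Part (iv) is proved in Appendix~\ref{app:cont}.
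\end{proof}

\subsection{Relative modular operators}\label{sec:relative}

Suppose that $\rho$ is positive definite. Let $\mathcal H$ and $\mathcal H_0$ be the spaces of operators on $ABC$ and on $AB$, with the Hilbert--Schmidt inner product. Put $\xi=\rho^{1/2}$ and $\xi_0=\rho_{AB}^{1/2}$. With operators acting by left multiplication, $\xi$ is a purification of $\rho$. Define positive definite operators $\Delta$ on $\mathcal H$ and $\Delta_0$ on $\mathcal H_0$, and a map $V\colon\mathcal H_0\to\mathcal H$, by
\[
 \Delta X=(\id_A\otimes\rho_{BC})X\rho^{-1},\qquad
 \Delta_0Y=(\id_A\otimes\rho_B)Y\rho_{AB}^{-1},\qquad
 VY=(Y\rho_{AB}^{-1/2}\otimes\id_C)\rho^{1/2}.
\]
Taking the partial trace over $C$ in $\ip{VY}{VY}$ and $\ip{VY}{\Delta VY}$ gives, as in~\cite{Petz},
\begin{equation}\label{eq:compression}
 V^*V=\id,\qquad V^*\Delta V=\Delta_0,\qquad V\xi_0=\xi.
\end{equation}

\begin{lemma}\label{lem:uv}
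Let $u=(\log\Delta)\xi$ and $v=V(\log\Delta_0)\xi_0$. Then
\[
 R(\rho)=v-u,\qquad I=\ip{\xi}{v-u},\qquad J=-2\im\ip uv.
\]
Moreover, $\ip{\xi_0}{\Delta_0\xi_0}=d_A$ and $\ip{\xi}{\Delta^{-1}\xi}\le d_A$.
\end{lemma}

\begin{proof}
Left and right multiplications commute, so $u=(K_{ABC}-K_{BC})\xi$ and $v=(K_{AB}-K_B)\xi$. This gives the first two formulas. By Lemma~\ref{lem:basic}(ii), three of the four terms of $\ip uv$ are real. Hence $\im\ip uv=-\im\ip{K_{BC}\xi}{K_{AB}\xi}=-J/2$.

Next, $\ip{\xi_0}{\Delta_0\xi_0}=\tr(\id_A\otimes\rho_B)=d_A$. Put $\sigma=\id_A\otimes\rho_{BC}$. The average of the conjugates of $\rho$ by the $d_A^2$ Weyl operators on $A$ is $\sigma/d_A$, and one of these conjugates is $\rho$. Thus $\rho\le d_A\sigma$, or equivalently $\sigma^{-1}\le d_A\rho^{-1}$. It follows that $\ip{\xi}{\Delta^{-1}\xi}=\tr\rho^2\sigma^{-1}\le d_A$.
\end{proof}

\section{Bounding the modular commutator}\label{sec:upper}

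In this section we prove the following theorem. For $I=0$ the right-hand sides are read as zero.

\begin{theorem}\label{thm:upper}
Let $\rho_{ABC}$ be a state with $\min(d_A,d_C)\le d$, and put $L=\log(d/I)$. Then
\[
 |J|\le2\pi I+\bigl(4+\sqrt{2L}\bigr)^2I\le4I(10+L).
\]
Moreover, $\norm{R(\rho)}^2\le(4+\sqrt{2L})^2I$.
\end{theorem}

Note that $L>0$, since $I\le2\log d<d$. By symmetry we may assume $d_A\le d$. By Lemma~\ref{lem:basic}(iv) we may assume that $\rho$ is positive definite, and we use the notation of Section~\ref{sec:relative}.

\subsection{A quadratic formula}

For $t>0$, define vectors in $\mathcal H$ and a real number by
\[
 a_t=(\Delta+t)^{-1}\xi,\qquad b_t=V(\Delta_0+t)^{-1}\xi_0,\qquad w_t=a_t-b_t,\qquad q(t)=\ip{\xi}{w_t}.
\]
The formula $\log x=\int_0^\infty\bigl(\frac1{1+t}-\frac1{x+t}\bigr)dt$ gives
\begin{equation}\label{eq:integrals}
 u=\int_0^\infty\Bigl(\frac{\xi}{1+s}-a_s\Bigr)ds,\qquad
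 v=\int_0^\infty\Bigl(\frac{\xi}{1+t}-b_t\Bigr)dt.
\end{equation}
For our fixed state, both integrands are bounded and decay quadratically at infinity. In particular $\norm{w_t}=O((1+t)^{-2})$, and Lemma~\ref{lem:uv} gives
\begin{equation}\label{eq:RI}
 R(\rho)=\int_0^\infty w_t\,dt,\qquad I=\int_0^\infty q(t)\,dt.
\end{equation}
The numbers $\ip{a_s}{\xi}$ and $\ip{\xi}{b_t}$ are real. So the inner product of the two integrands in~\eqref{eq:integrals} has imaginary part $\im\ip{a_s}{b_t}$, and
\begin{equation}\label{eq:Jab}
 J=-2\iint\im\ip{a_s}{b_t}\,ds\,dt,
\end{equation}
with absolute convergence. Here and below, double integrals are over $(0,\infty)^2$.

The integrand in~\eqref{eq:Jab} equals $-\im\ip{a_s}{w_t}$, which appears to be of first order in $w$. The next lemma shows that it is of second order.

\begin{lemma}\label{lem:kernel}
For all $s,t>0$,
\[
 \ip{w_t}{(\Delta+t)w_t}=q(t),\qquad
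 \im\ip{w_s}{(\Delta+t)w_t}=(s-t)\im\ip{a_s}{b_t}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:compression},
\[
 V^*(\Delta+t)w_t=V^*\xi-(\Delta_0+t)(\Delta_0+t)^{-1}\xi_0=0.
\]
Every $b_s$ lies in the range of $V$, so it is orthogonal to $(\Delta+t)w_t$. Since $(\Delta+t)a_s=\xi+(t-s)a_s$, we obtain
\[
 \ip{w_s}{(\Delta+t)w_t}=\ip{(\Delta+t)a_s}{w_t}=q(t)+(t-s)\ip{a_s}{a_t}-(t-s)\ip{a_s}{b_t}.
\]
Setting $s=t$ proves the first claim. The second follows because $q(t)$ and $\ip{a_s}{a_t}$ are real.
\end{proof}

We collect the two parts of the quadratic form in one vector,
\[
 e_t=\bigl(\Delta^{1/2}w_t,\ \sqrt t\,w_t\bigr)\in\mathcal H\oplus\mathcal H.
\]
Then $\ip{e_s}{e_t}=\ip{w_s}{(\Delta+\sqrt{st})w_t}$. In particular $\norm{e_t}^2=q(t)$, so that $\int_0^\infty\norm{e_t}^2dt=I$.

\begin{proposition}\label{prop:formula}
We have
\begin{equation}\label{eq:formula}
 J=-2\iint\frac{\im\ip{e_s}{e_t}}{s-t}\,ds\,dt
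   -\iint\frac{\sqrt s-\sqrt t}{\sqrt s+\sqrt t}\,\im\ip{w_s}{w_t}\,ds\,dt,
\end{equation}
and both integrals converge absolutely.
\end{proposition}

\begin{proof}
Write $\Delta+t=(\Delta+\sqrt{st})+(t-\sqrt{st})$ in Lemma~\ref{lem:kernel}. For $s\ne t$ this gives
\[
 \im\ip{a_s}{b_t}
 =\frac{\im\ip{e_s}{e_t}}{s-t}
 +\frac12\Bigl(\frac{\sqrt s-\sqrt t}{\sqrt s+\sqrt t}-1\Bigr)\im\ip{w_s}{w_t}.
\]
The left-hand side and the last term are absolutely integrable, so the remaining term is too. The function $\im\ip{w_s}{w_t}$ is antisymmetric in $s$ and $t$, so its integral is zero. Now substitute into~\eqref{eq:Jab}.
\end{proof}

\begin{corollary}\label{cor:W}
Let $W=\int_0^\infty\norm{w_t}\,dt$. Then $|J|\le2\pi I+W^2$.
\end{corollary}

\begin{proof}
The second integral in~\eqref{eq:formula} has modulus at most $W^2$. For the first, extend $e_t$ by zero to $t\le0$. The resulting function lies in $L^1\cap L^2$, since $\norm{e_t}=O((1+t)^{-3/2})$ for $t>0$. For $\varepsilon>0$, let $k_\varepsilon(r)=r/(r^2+\varepsilon^2)$. Convolution with $k_\varepsilon$ is the Fourier multiplier $-i\pi\operatorname{sgn}(\omega)\exp(-\varepsilon|\omega|)$, which has modulus at most $\pi$. Plancherel's theorem, applied to each coordinate, gives
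\[
 \Bigl|\iint k_\varepsilon(s-t)\im\ip{e_s}{e_t}\,ds\,dt\Bigr|\le\pi\int_0^\infty\norm{e_t}^2dt=\pi I.
\]
For $r\neq0$ we have $|k_\varepsilon(r)|\le1/|r|$ and $k_\varepsilon(r)\to1/r$ as $\varepsilon\to0$. By dominated convergence, the first integral in~\eqref{eq:formula} has modulus at most $\pi I$.
\end{proof}

\subsection{The dependence on the dimension}

So far no dimension has appeared. It enters only to limit the range of $t$ that contributes to $W$.

\begin{lemma}\label{lem:tails}
For all $t>0$ we have $\norm{w_t}^2\le q(t)/t$ and $q(t)\le d\min(1,t^{-2})$.
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:kernel} and $\Delta\ge0$. For the second, write
\[
 q(t)=\ip{\xi}{(\Delta+t)^{-1}\xi}-\ip{\xi_0}{(\Delta_0+t)^{-1}\xi_0}.
\]
Dropping the last term gives $q(t)\le\ip{\xi}{\Delta^{-1}\xi}$. The inequalities $(\Delta+t)^{-1}\le t^{-1}$ and $(\Delta_0+t)^{-1}\ge t^{-1}-t^{-2}\Delta_0$ give $q(t)\le t^{-2}\ip{\xi_0}{\Delta_0\xi_0}$. Now apply Lemma~\ref{lem:uv}.
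\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $T\ge1$, and split the integral defining $W$ at $1/T$ and $T$. By Lemma~\ref{lem:tails}, the Cauchy--Schwarz inequality and~\eqref{eq:RI},
\begin{align*}
 W&\le\int_0^{1/T}\sqrt{d/t}\,dt
 +\Bigl(\int_{1/T}^Tq(t)\,dt\Bigr)^{1/2}\Bigl(\int_{1/T}^T\frac{dt}t\Bigr)^{1/2}
 +\int_T^\infty\sqrt{d/t^3}\,dt\\
 &\le4\sqrt{d/T}+\sqrt{2I\log T}.
\end{align*}
If $I=0$, letting $T\to\infty$ gives $W=0$. Otherwise, the choice $T=d/I$ gives $W\le(4+\sqrt{2L})\sqrt I$. The bound on $J$ follows from Corollary~\ref{cor:W} and the inequality $2\pi+(4+\sqrt{2L})^2\le2\pi+32+4L\le40+4L$. Finally, $\norm{R(\rho)}\le W$ by~\eqref{eq:RI}.
\end{proof}

\subsection{Approximate Markov chains under modular flow}

Since $J$ is the derivative of $I$ along a modular flow, Theorem~\ref{thm:upper} is a differential inequality. It can be integrated to a bound that vanishes with the initial value of $I$, which a differential inequality with $\sqrt I$ would not give.

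\begin{corollary}\label{cor:flow}
Let $\min(d_A,d_C)\le d$, and let $I(s)$ be the conditional mutual information of $\rho(s)=e^{isK_{BC}}\rho\,e^{-isK_{BC}}$. With $\Lambda=e^{10}d$, we have for all $s\in\R$
\[
 \frac{I(s)}{\Lambda}\le\Bigl(\frac{I(0)}{\Lambda}\Bigr)^{\exp(-4|s|)}.
\]
\end{corollary}

\begin{proof}
By Appendix~\ref{app:cont} we may assume that $\rho$ is positive definite. The flow preserves $\rho_{BC}$, $\rho_B$ and the spectrum of $\rho$. Hence, as observed in~\cite{KSKAb},
\[
 I'(s)=\frac{d}{ds}S(AB)_{\rho(s)}=-\tr\bigl(i[K_{BC},\rho(s)]\log\rho_{AB}(s)\bigr)=J(A,B,C)_{\rho(s)}.
\]
Wherever $I(s)>0$, the positive function $y(s)=\log(\Lambda/I(s))$ satisfies $|y'|\le4y$ by Theorem~\ref{thm:upper}. It cannot diverge in finite time, so $I(s)$ is either always zero or never zero. In the second case $y(s)\ge y(0)e^{-4|s|}$, which is the claim.
\end{proof}

\section{States with large modular commutator}\label{sec:lower}

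Both constructions are pure states on $ABCD$ for which $K_{AB}$ and $K_{BC}$ each take at most two values on the support. Lemma~\ref{lem:basic}(iii) then expresses $J$ as the product of the two gaps and the imaginary part of a single overlap.

\subsection{Optimality of the upper bound}

Recall that $\Phi(d,t)$ is the supremum of $|J|$ over all states with $\min(d_A,d_C)\le d$ and $I\le t$.

\begin{theorem}\label{thm:sharp}
For every integer $d\ge2$ and every $0<t\le2\log d$,
\[
 \frac1{22}\,t\Bigl(1+\log\frac dt\Bigr)\le\Phi(d,t)\le40\,t\Bigl(1+\log\frac dt\Bigr).
\]
For $d\ge3$, the lower bound holds even among states with both $d_A\le d$ and $d_C\le d$.
\end{theorem}

Let $n=2^g$ with $g\ge1$, and let $0<\delta\le1/2$. We index $n$ coordinates by $j\in\F_2^g$. Let $\mathcal A\subset\{0,1\}^n$ consist of the value tables of the $2(n-1)$ non-constant affine functions on $\F_2^g$. Each $a\in\mathcal A$ has exactly $n/2$ ones. We regard $\mathcal A$ as a subset of $\Z_4^n$.

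The system $A$ has orthonormal basis $\ket{*}$ and $\ket j$ for $j\in\F_2^g$. For $x\in\Z_4^n$ and $a\in\mathcal A$, define a unitary and a unit vector on $A$ by
\[
 U_x=\ket*\!\bra*+\sum_ji^{x_j}\ket j\!\bra j,\qquad
 \varphi_a=\sqrt{1-2\delta}\,\ket*+2\sqrt{\frac\delta n}\sum_{j:\,a_j=0}\ket j.
\]
The systems $B$ and $D$ have bases indexed by $\Z_4^n$, and $C$ has a basis indexed by $\mathcal A$. The state is
\begin{equation}\label{eq:state1}
 \psi=\frac1{\sqrt{4^n|\mathcal A|}}\sum_{x\in\Z_4^n}\sum_{a\in\mathcal A}
 (U_x\varphi_a)_A\otimes\ket x_B\otimes\ket a_C\otimes\ket{x+a}_D.
\end{equation}
Thus $A$ stores, as phases, the coordinates on which the strings held by $B$ and $D$ agree.

\begin{proposition}\label{prop:family}
The state~\eqref{eq:state1} has $d_A=n+1$, $d_C=2(n-1)$ and
\[
 I=2h(\delta)+2\delta\log(n-1),\qquad
 J=-\delta\log^2\frac{(1-\delta)(n-1)}{\delta},
\]
where $h(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$.
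\end{proposition}

\begin{proof}
Write $\varphi_a=\mu+\nu_a$, where
\[
 \mu=\sqrt{1-2\delta}\,\ket*+\sqrt{\frac\delta n}\sum_j\ket j,\qquad
 \nu_a=\sqrt{\frac\delta n}\sum_j(-1)^{a_j}\ket j.
\]
We have $\norm\mu^2=1-\delta$. As $a$ varies, $\nu_a/\sqrt\delta$ runs through the $n-1$ normalized non-trivial characters of $\F_2^g$, each with both signs. These characters are orthonormal and orthogonal to $\mu$. If $P$ is the projector onto their span, then
\[
 \tau:=\E_a\,\varphi_a\varphi_a^*=\mu\mu^*+\frac{\delta}{n-1}P.
\]
Hence $S(\tau)=h(\delta)+\delta\log(n-1)$, and
\begin{equation}\label{eq:logtau}
 -(\log\tau)\varphi_a=-\log(1-\delta)\,\varphi_a+\gamma\nu_a,\qquad
 \gamma=\log\frac{(1-\delta)(n-1)}{\delta}.
\end{equation}

Since $U_a\varphi_a=\varphi_a$, we have $U_x\varphi_a=U_{x+a}\varphi_a$. The pair $(x,a)$ is determined by the labels on $CD$, and also by the labels on $BC$. Therefore
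\[
 \rho_{AB}=4^{-n}\sum_xU_x\tau U_x^*\otimes\ket x\!\bra x,\qquad
 \rho_{AD}=4^{-n}\sum_yU_y\tau U_y^*\otimes\ket y\!\bra y.
\]
By purity, $I=S(AB)-S(B)+S(AD)-S(D)=2S(\tau)$, as claimed.

Let $\psi_1$ and $\psi_2$ be the vectors obtained from~\eqref{eq:state1} by replacing $U_x\varphi_a$ with $U_x\nu_a$ and with $U_{x+a}\nu_a$, respectively. Put $\kappa=n\log4-\log(1-\delta)$. By~\eqref{eq:logtau} and Lemma~\ref{lem:basic}(i),
\[
 K_{AB}\psi=\kappa\psi+\gamma\psi_1,\qquad K_{BC}\psi=K_{AD}\psi=\kappa\psi+\gamma\psi_2.
\]
The overlap is
\[
 \ip{\psi_1}{\psi_2}=\E_a\ip{\nu_a}{U_a\nu_a}=\E_a\,\frac\delta n\sum_ji^{a_j}=\frac{(1+i)\delta}2.
\]
Lemma~\ref{lem:basic}(iii) now gives $J=-\delta\gamma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound follows from Theorem~\ref{thm:upper}, because $x\mapsto x(10+\log(d/x))$ is increasing on $(0,d]$ and $\log(d/t)>0$.

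For the lower bound, let $n\ge2$ be the largest power of two with $2(n-1)\le d$, and put $r=n-1$. Then $2r\le d<4r+2\le6r$. The state~\eqref{eq:state1} has $d_C=2r\le d$ and $d_A=r+2\le\max(3,d)$.

The function $\delta\mapsto12\delta\log(r/\delta)$ tends to zero as $\delta\to0$. At $\delta=1/4$ it equals $3\log(4r)\ge2\log(6r)\ge t$. We can therefore choose $\delta\in(0,1/4]$ such that
\[
 12\delta\ell=t,\qquad\text{where }\ell=\log(r/\delta)\ge\log4.
\]
Since $h(\delta)\le\delta\log(1/\delta)+\delta$, Proposition~\ref{prop:family} gives $I\le2\delta(\ell+1)\le t$. Since $\log(4/3)\le\ell/4$, it also gives
\[
 |J|=\delta\bigl(\ell+\log(1-\delta)\bigr)^2\ge\frac9{16}\delta\ell^2=\frac3{64}\,t\ell\ge\frac{t\ell}{22}.
\]
Finally, $2\ell\ge2\log4>e$, and so
\[
 1+\log\frac dt\le1+\log\frac{6r}{12\delta\ell}=1+\ell-\log(2\ell)\le\ell.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:nobound}
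\leavevmode
\begin{enumerate}
\item The ratio $|J|/I$ is unbounded on states with $(d_A,d_B,d_C)=(3,16,2)$ and $I>0$.
\item There is a sequence of states with $I\to0$ and $|J|\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:family}. For (i), take $n=2$ and $\delta\to0$, so that $|J|/I\sim\frac12\log(1/\delta)$. For (ii), take $n\to\infty$ and $\delta=(\log n)^{-3/2}$, so that $I\sim2(\log n)^{-1/2}$ and $|J|\sim(\log n)^{1/2}$.
\end{proof}

\begin{remark}
The bound on $R(\rho)$ in Theorem~\ref{thm:upper} has the optimal order too. For the state~\eqref{eq:state1}, the vector $(K_{AB}+K_{BC}-K_B-K_{ABC})\psi$ is $\gamma(\psi_1+\psi_2)$ plus a multiple of $\psi$. Its component orthogonal to $\psi$ has squared norm $\gamma^2(3\delta-4\delta^2)$. Hence $\norm{R(\rho)}^2\ge\delta\gamma^2=|J|$ for this family.
\end{remark}

\subsection{The modular commutator can be superextensive}\label{sec:super}

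In~\eqref{eq:state1} the system $B$ consists of $2n$ qubits, while $J$ is only of order $\log^2n$. We now count all qubits.

\begin{theorem}\label{thm:super}
There is a constant $c>0$ such that for every $N\ge56$, some pure state of $N$ qubits, divided into four groups $A,B,C,D$, has $|J(A,B,C)|\ge cN\log N$.
\end{theorem}

Here the gap of $K_{AB}$ will have order $\log N$ and the gap of $K_{BC}$ will have order $N$. The large gap comes from a rank that depends on one inner product modulo two.

Let $g\ge2$, $m=2^g$ and $k=m-1$. In this subsection $x$ and $y$ range over the $k$ non-zero vectors of $\F_2^g$, and $\chi_{xy}=(-1)^{x\cdot y}$. Let $E\cong\F_3^m$ be the space of functions $f\colon\F_2^g\to\F_3$. Define linear maps on $E$ by
\[
 (X_xf)(z)=f(z+x),\qquad(Z_yf)(z)=(-1)^{y\cdot z}f(z).
\]

\begin{lemma}\label{lem:rank}
We have $\rank(X_x-Z_y)=m(3-\chi_{xy})/4$.
\end{lemma}

\begin{proof}
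The kernel consists of the functions with $f(z+x)=(-1)^{y\cdot z}f(z)$ for all $z$. Applying this relation twice gives $f=\chi_{xy}f$. If $\chi_{xy}=-1$, the kernel is therefore zero. If $\chi_{xy}=1$, the relations at $z$ and $z+x$ are equivalent, and each of the $m/2$ pairs $\{z,z+x\}$ contributes one dimension to the kernel.
\end{proof}

To a complex $k\times k$ matrix $Q$ we associate the vector
\[
 \Psi(Q)=3^{-m}\sum_{x,y}\sum_{r,f\in E}Q_{xy}\,
 \ket{x,r,f}_A\ket{x,\,r+X_xf}_B\ket{y,\,r+Z_yf}_C\ket{y,r,f}_D.
\]
The map $\Psi$ is an isometry for the Hilbert--Schmidt inner product. We take
\begin{equation}\label{eq:state2}
 \psi=\Psi(M),\qquad M_{xy}=\frac{1+i\chi_{xy}}{\sqrt2\,k}.
\end{equation}
Every entry of $M$ has modulus $1/k$, so $\psi$ is a unit vector.

\begin{proposition}\label{prop:super}
The state~\eqref{eq:state2} has
\[
 J=-\frac{\log3}{4}\Bigl(1-\frac1{k^2}\Bigr)\,m\log\frac{k^2+1}{m}.
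\]
\end{proposition}

\begin{proof}
We first consider the cut $AB|CD$. The label on $B$ is a function of the label on $A$, and the label on $C$ is a function of the label on $D$. Up to isometries on the two sides, $\Psi(Q)$ is therefore the tensor product of $\sum_{x,y}Q_{xy}\ket x\ket y$ and a maximally entangled vector of Schmidt rank $3^{2m}$. It follows that
\[
 K_{AB}\psi=(2m\log3)\,\psi-\Psi\bigl(\log(MM^*)M\bigr).
\]
Let $\Pi$ be the rank-one projector all of whose entries are $1/k$. Orthogonality of characters shows that the real symmetric matrix $\chi$ satisfies $\chi\Pi=\Pi\chi=-\Pi$ and $\chi^2=m\id-k\Pi$. Since $M=(k\Pi+i\chi)/(\sqrt2k)$, we obtain
\[
 \Pi M=\frac{k-i}{\sqrt2\,k}\,\Pi,\qquad
 MM^*=\frac{k^2+1}{2k^2}\,\Pi+\frac m{2k^2}\,(\id-\Pi).
\]
Thus, for some real $\kappa_1$,
\begin{equation}\label{eq:KAB}
 K_{AB}\psi=\kappa_1\psi-\log\Bigl(\frac{k^2+1}m\Bigr)\Psi(\Pi M).
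\end{equation}

Next we consider the cut $BC|AD$. The labels on $AD$ determine $(x,y,r,f)$. So $\rho_{BC}$ is diagonal, and its diagonal is the distribution of the labels on $BC$ when $(x,y,r,f)$ is uniform. For fixed $x$ and $y$, the pair $(r+X_xf,\,r+Z_yf)$ is uniform on a subspace of $E\oplus E$ of dimension $m+\rank(X_x-Z_y)$. By Lemma~\ref{lem:rank}, $K_{BC}$ multiplies the $(x,y)$-term of $\psi$ by $2\log k+\frac14(7-\chi_{xy})\,m\log3$. Thus, for some real $\kappa_2$,
\begin{equation}\label{eq:KBC}
 K_{BC}\psi=\kappa_2\psi-\frac{m\log3}4\,\Psi(M'),\qquad
 M'_{xy}=\chi_{xy}M_{xy}=\frac{\chi_{xy}+i}{\sqrt2\,k}.
\end{equation}

Using $\sum_{x,y}\chi_{xy}=-k$, we compute the overlap
\[
 \ip{\Pi M}{M'}=\frac{k+i}{\sqrt2\,k^2}\cdot\frac{-k+ik^2}{\sqrt2\,k}=\frac{-2k+i(k^2-1)}{2k^2}.
\]
The claim follows from~\eqref{eq:KAB}, \eqref{eq:KBC} and Lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
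Store each element of $\F_3$ in two qubits. The state~\eqref{eq:state2} then occupies $4g+12m\le14m$ qubits. Let $m$ be the largest power of two with $14m\le N$, so that $m\ge4$ and $m>N/28$. Add the unused qubits to $D$ in a product state. Since $k\ge3$ and $(k^2+1)/m\ge m/2$, Proposition~\ref{prop:super} gives
\[
 |J|\ge\frac{2\log3}9\,m\log\frac m2=\Omega(N\log N).\qedhere
\]
\end{proof}

In particular, no fixed linear combination of the entropies of subsystems bounds $|J|$. In the other direction, Theorem~\ref{thm:upper} gives $|J|=O(N^2)$ on $N$ qubits. We have not closed this gap.

\begin{problem}
What is the largest order of the modular commutator on $N$ qubits?
\end{problem}

\appendix

\section{Continuity}\label{app:cont}

Let $F\colon[0,1]\to\mathbb C$ be continuous with $F(0)=0$. For a matrix of fixed size and operator norm at most one, with singular value decomposition $Q=\sum_j\lambda_j\,\alpha_j\beta_j^*$, put $F[Q]=\sum_jF(\lambda_j)\,\alpha_j\beta_j^*$. If $F(\lambda)=\lambda^{2p+1}$, then $F[Q]=(QQ^*)^pQ$ is continuous in $Q$. By the Weierstrass theorem, a general $F$ is a uniform limit of odd polynomials. The operator norm of $F[Q]$ is at most $\sup|F|$, so $Q\mapsto F[Q]$ is continuous for every such $F$.

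Choose the purification $\psi=\rho^{1/2}$, which depends continuously on $\rho$, and regard it as a matrix $Q$ with rows indexed by a subsystem $X$. Then $K_X\psi=F[Q]$ for $F(\lambda)=-2\lambda\log\lambda$. So $K_X\psi$ is continuous in $\rho$, which proves Lemma~\ref{lem:basic}(iv). Likewise, $e^{isK_X}\psi=F[Q]$ for $F(\lambda)=\lambda^{1-2is}$. Hence for each $s$, the state $\rho(s)$ of Corollary~\ref{cor:flow} depends continuously on $\rho$.

\end{document}
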